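# Completeness for Constructive Game Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohrer and Platzer showed that every proof in Constructive Game Logic (CGL) yields a computable winning strategy. We determine when the converse holds. We prove that: 1. their calculus, with the usual inverse and equality rules, is complete for all formulas whose assumptions contain no loop controlled by Angel; 2. it is incomplete beyond that class for every choice of termination metrics, but one schema, a form of Church's thesis, makes it complete for the whole logic; 3. the metrics in our completeness theorem have optimal complexity, and validity is many-one equivalent to the $\omega$-th hyperjump; and 4. the closure ordinal of CGL is $\omega_\omega^{CK}$, while the value $\omega_1^{CK}$ that they postulated is correct for the class in 1. We also give a calculus without oracles that proves exactly the formulas with a strategy verifiable by $\Pi^1_1$-comprehension.

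## 1 Introduction

A logic for synthesis should pass two tests. Every proof should give a correct program, and every specification met by some program should have a proof. Constructive Game Logic [4] specifies games between a computable player, Angel, and an unrestricted opponent, Demon. Its soundness theorem and Strategy Property establish that it passes the first test. This paper concerns the second.

The calculus of [4] has two non-effective ingredients: an oracle for valid first-order formulas, and the side condition that a termination metric is a well-order. Whether these suffice depends on how Angel's loops are nested inside assumptions. We measure this nesting by the *rank* and *level* of a formula (Definition 2). Level $0$ means that no assumption contains an Angel loop. Both players' loops may otherwise be nested arbitrarily.

Let $\mathsf{CGL}_d$ be the calculus with metrics of rank at most $d$, and let ECT be the extended Church's thesis of Section 5. Our main result (Theorem 2) turns soundness into an equivalence:

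$$\begin{aligned}
\varphi\text{ is valid}&\iff \mathsf{CGL}_0\vdash\varphi &&\text{for }\varphi\text{ of level }0,\\
\varphi\text{ is valid}&\iff \mathsf{CGL}_d+\mathrm{ECT}\vdash\varphi &&\text{for }\varphi\text{ of level at most }d.
\end{aligned}$$

Every formula has a level, so this covers the whole logic. Neither ingredient can be saved: metrics of smaller rank do not suffice (Theorem 4), and without ECT no metrics suffice, even at level $1$ (Theorem 5). Theorem 3 is a version without oracles, and Theorem 6 determines the closure ordinals.

Two conventions matter for these statements. We make precise, by a least fixed point, the informal requirement in [4] that Angel's loops terminate. We also include the routine inverse and equality rules that [4] does not list. Sections 4 and 5 give the details.

## 2 Related Work

*Games in Logic.* Game logic is due to Parikh [16], and relative completeness for programs to Cook [7] and Harel [12]. Platzer [17] proves completeness of classical differential game logic relative to sufficiently expressive logics. Abou El Wafa and Platzer [1] relate classical first-order game logic to the $\mu$-calculus. Our first-order oracle cannot express winning regions, so we work with one fixed strategy instead.

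Fixing Angel's strategy leaves a game in which only Demon chooses, as in the inlining of Bohrer and Platzer [6]. Our normal form applies Dijkstra's separation of termination from partial correctness [9] to that game. The appearance of $\Pi^1_1$ and $\omega_1^{CK}$ at level $0$ parallels Apt and Plotkin's results on countable nondeterminism [2].

*Constructive Modal Logics.* The closest work is [4], together with its extension to hybrid games [5]. Both prove soundness. Recent proof systems for intuitionistic dynamic logics [21] and the constructive $\mu$-calculus [15] concern propositional languages and Kripke-style models. We know of no earlier completeness or incompleteness theorem for the logic of [4].

*Realizability and Fixed Points.* We use Kleene's realizability [13]. Self-realizing formulas, realizability with truth, and the axiomatization of arithmetical realizability by ECT are found in Troelstra [20]. Lemma 6 extends that axiomatization to games; its main new step is the case of Demon's loops. Realizability for strictly positive fixed points is studied in [3, 11]. The link between iterated inductive definitions and $\Pi^1_1$-comprehension goes back to Feferman [10], while general positive fixed points reach $\Pi^1_2$-comprehension [8]. Proving true sentences by induction along suitable well-orders is also an old idea [14].

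## 3 Syntax

Variables in [4] range over $\mathbb Q$, and terms are computable functions. We transport values along a primitive recursive bijection and work over $\mathbb N$. Terms $f,g,t$ are primitive recursive. Further total computable terms may be added everywhere except in the effective calculus of Theorem 3.

It is convenient to show in the syntax who controls each move. We write $[\alpha]\varphi$ as $\langle\alpha^d\rangle\varphi$ and push duals inward.

**Definition 1 (Games and formulas).**

$$\begin{aligned}
\gamma,\delta&::=\ ?\psi\mid\ !\psi\mid x:=f\mid\exists x\mid\forall x\mid\gamma\cup\delta\mid\gamma\cap\delta\mid\gamma;\delta\mid\gamma^*\mid\gamma^\times\\
\varphi,\psi&::=f\sim g\mid\langle\gamma\rangle\varphi
\end{aligned}$$

Angel controls the test $?\psi$, the assignment $\exists x$ (written $x:=*$ in [4]), the choice $\cup$ and the loop $\gamma^*$. Demon controls their counterparts $!\psi$, $\forall x$, $\cap$ and $\gamma^\times$. The formula in a Demon test $!\psi$ is an *assumption*.

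The connectives are abbreviations. We write $\psi\wedge\varphi$ for $\langle?\psi\rangle\varphi$, $\psi\to\varphi$ for $\langle!\psi\rangle\varphi$, and $\psi\vee\varphi$ for $\langle?\psi\,\cup\,?\varphi\rangle\mathsf{tt}$. The quantifiers are $\langle\exists x\rangle$ and $\langle\forall x\rangle$, and $\neg\psi$ is $\psi\to\mathsf{ff}$. Thus antecedents and negated formulas are assumptions. A formula built from comparisons by these abbreviations is *first-order*.

**Definition 2 (Rank and level).** For a game or formula $\varepsilon$, with $\max\emptyset=0$,

$$\mathrm{rk}(\varepsilon)=\max\{1+\mathrm{lv}(\gamma):\gamma^*\text{ occurs in }\varepsilon\},\qquad
\mathrm{lv}(\varepsilon)=\max\{\mathrm{rk}(\psi):\ !\psi\text{ occurs in }\varepsilon\}.$$

Occurrences inside tests count. Always $\mathrm{lv}(\varepsilon)\le\mathrm{rk}(\varepsilon)\le\mathrm{lv}(\varepsilon)+1$.

### 3.1 Example Games

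*Specifications.* A formula $\mathit{pre}\to\langle\gamma\rangle\mathit{post}$ has level $0$ whenever $\mathit{pre}$, $\mathit{post}$ and all tests are first-order. The Nim and cake-cutting formulas of [4] are examples.

*Descent.* For a formula $R(u,v)$, possibly with parameters, put

$$\mathrm{Acc}_R(t)\ \equiv\ \langle u:=t;\ (\forall v;\ !R(u,v);\ u:=v)^*\rangle\mathsf{ff}.$$

Angel cannot win by stopping, so she wins only if Demon must run out of $R$-steps. This formula has level $\mathrm{rk}(R)$ and rank $\mathrm{rk}(R)+1$.

**Definition 3 (Negative formulas).** The *negative* formulas are generated from comparisons by $\wedge$, $\to$, $\forall$ and $R\mapsto\mathrm{Acc}_R(t)$. They have an ordinary truth value, in which $\mathrm{Acc}_R(t)$ says that no infinite $R$-sequence starts at $t$.

The theory $\mathsf{ID}$ is classical Peano arithmetic in the language of negative formulas, with full induction and the schemata

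$$\mathrm{Acc}_R(u)\leftrightarrow\forall v\,(R(u,v)\to\mathrm{Acc}_R(v)),\tag{A1}$$

$$\forall u\,\big(\forall v\,(R(u,v)\to\theta(v))\to\theta(u)\big)\to\forall u\,(\mathrm{Acc}_R(u)\to\theta(u)).\tag{A2}$$

Inside negative formulas, "or", "there is" and "is defined" are expressed by De Morgan's laws. The symbols $\vee$ and $\exists$ in CGL formulas keep their constructive meaning.

## 4 Semantics

Realizers are natural numbers. We write $a\cdot b$ for the result of program $a$ on input $b$, $\Lambda b.\,t$ for an index of $b\mapsto t$, and $a_0,a_1$ for the components of the pair coded by $a$. A membership assertion about $a\cdot b$ includes that it is defined.

A *state* $s$ gives values to the finitely many variables under consideration. As in [4], a *possibility* is a pair $(a,s)$, and a *region* is a set of possibilities. Put

$$\begin{aligned}
X\oplus Y&=\{(a,s):(a_1,s)\in X\text{ if }a_0=0,\text{ and }(a_1,s)\in Y\text{ otherwise}\},\\
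X\mathbin{\&}Y&=\{(a,s):(a\cdot0,s)\in X\text{ and }(a\cdot1,s)\in Y\}.
\end{aligned}$$

**Definition 4 (Formula and game semantics).** Every number realizes a true comparison, and none realizes a false one. Set $⟦\langle\gamma\rangle\varphi⟧=⟦\gamma⟧⟦\varphi⟧$, where

$$\begin{aligned}
⟦?\psi⟧X&=\{(a,s):(a_0,s)\in⟦\psi⟧,\ (a_1,s)\in X\},\\
⟦!\psi⟧X&=\{(a,s):(a\cdot b,s)\in X\text{ whenever }(b,s)\in⟦\psi⟧\},\\
⟦x:=f⟧X&=\{(a,s):(a,s[x\mapsto f(s)])\in X\},\\
⟦\exists x⟧X&=\{(a,s):(a_1,s[x\mapsto a_0])\in X\},\\
⟦\forall x⟧X&=\{(a,s):(a\cdot v,s[x\mapsto v])\in X\text{ for all }v\},\\
⟦\gamma\cup\delta⟧X&=⟦\gamma⟧X\oplus⟦\delta⟧X,\\
⟦\gamma\cap\delta⟧X&=⟦\gamma⟧X\mathbin{\&}⟦\delta⟧X,\\
⟦\gamma;\delta⟧X&=⟦\gamma⟧⟦\delta⟧X,\\
⟦\gamma^*⟧X&=\mu Z.\ X\oplus⟦\gamma⟧Z,\\
⟦\gamma^\times⟧X&=\nu Z.\ X\mathbin{\&}⟦\gamma⟧Z.
\end{aligned}$$

Write $\mathrm{Val}_e(\varphi)$ for "$(e\cdot s,s)\in⟦\varphi⟧$ for all $s$". A formula is *valid* if this holds for some $e$.

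The realizers of [4] read the current state. Ours receive the initial state and learn every later move, which gives the same information. In [4], an informal typing discipline requires Angel's loop realizers to be inductive and allows those for Demon's loops to be coinductive. The two fixed points express this requirement, as they do in [5].

The next lemma recovers the forward semantics of [4]: $E_\gamma$ gives the possibilities in which play can end, and $G_\gamma$ says that Angel does not lose on the way. Define

$$[G,E]X=\{p:G(p)\wedge\forall q\,(E(p,q)\to q\in X)\}.$$

We identify a definable region with its defining formula, which may have parameters outside the state.

**Lemma 1 (Normal form).** *For each game $\gamma$ there are negative formulas with $⟦\gamma⟧=[G_\gamma,E_\gamma]$. Hence every $⟦\varphi⟧$ is defined by a negative formula. Moreover:*

*(a) $\mathrm{rk}(E_\gamma)\le\mathrm{lv}(\gamma)$. The rank and level of $G_\gamma$ are at most those of $\gamma$, and those of $⟦\varphi⟧$ are at most those of $\varphi$.*

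*(b) $\mathsf{ID}$ proves the clauses of Definition 4, with "least" and "greatest" expressed as schemata over definable regions.*

*Proof.* We use induction on games and formulas. For $?\psi$, let $G$ say that $(a_0,s)\in⟦\psi⟧$, and let $(a_1,s)$ be the only successor. For $!\psi$, let $G$ say that $a\cdot b$ is defined whenever $(b,s)\in⟦\psi⟧$, and let the successors be these $(a\cdot b,s)$. The other atomic clauses have the required form with arithmetical $G,E$.

There are also arithmetical operators of this form with $X\oplus Y=S_0X\cap S_1Y$ and $X\mathbin{\&}Y=S'_0X\cap S'_1Y$. Choices and sequences are therefore covered by

$$[G,E]X\cap[G',E']X=[G\wedge G',E\cup E']X,\qquad [G,E][G',E']X=\big[[G,E]G',\ E;E'\big]X,$$

where $E;E'$ is relational composition.

A loop with body $\gamma$ is a fixed point of $Z\mapsto AX\cap BZ$. Here $(A,B)$ is $(S_0,S_1⟦\gamma⟧)$ for Angel and $(S_0',S_1'⟦\gamma⟧)$ for Demon. Write $B=[G,E]$ and put

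$$Z_n=\{p:\forall k<n\ \forall q\,(E^k(p,q)\to q\in AX\wedge G(q))\},\qquad Z_\infty=\bigcap_nZ_n.$$

Then $Z_0$ contains every possibility, and $Z_{n+1}=AX\cap BZ_n$. We claim that, for the respective choices of $(A,B)$,

$$⟦\gamma^\times⟧X=Z_\infty,\qquad ⟦\gamma^*⟧X=Z_\infty\cap\mathrm{Acc}_E.\tag{1}$$

Since $B$ preserves nonempty intersections, $Z_\infty$ is a fixed point. Every $Z\subseteq AX\cap BZ$ lies in each $Z_n$, so $Z_\infty$ is the greatest. By (A1), $Z_\infty\cap\mathrm{Acc}_E$ is also a fixed point. If $AX\cap BZ\subseteq Z$, then (A2), applied to "$p\in Z_\infty\to p\in Z$", shows that it is contained in $Z$. This proves (1), and both expressions have the required form in $X$.

All these arguments take place in $\mathsf{ID}$, which gives (b). For (a), the successor relations are built arithmetically from the regions of assumptions. Every new antecedent is built in the same way. The only new occurrences of $\mathrm{Acc}$ are those in (1), where $\mathrm{rk}(E)$ is at most the level of the loop body. ∎

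By the same construction, $\mathrm{Val}_e(\varphi)$ is a negative sentence of level at most $\mathrm{lv}(\varphi)$.

**Remark 1 (Constructive unfolding).** Intuitionistic arithmetic with Markov's principle suffices to pass from $⟦\gamma⟧X$ to the right side of its clause when $\gamma$ is not a loop, and to prove $Z_\infty\subseteq AX\cap BZ_\infty$. Indeed, successor relations occur as antecedents, so we only have to introduce them from explicit witnesses. Markov's principle supplies the values of computations that $G$ says do not diverge.

## 5 Proof Calculus

We present the calculus by axioms. Since formulas may assign to their free variables $\bar x$, the instance $\varphi(\bar t)$ means $\langle\bar y:=\bar t;\bar x:=\bar y\rangle\varphi$, with $\bar y$ fresh. In first-order and negative formulas we use the equivalent ordinary substitution.

**(L)** Intuitionistic predicate logic with equality, for all formulas.

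**(U)** The unfolding equivalences

$$\begin{aligned}
\langle x:=f\rangle\varphi(x)&\leftrightarrow\varphi(f),&\langle\gamma;\delta\rangle\varphi&\leftrightarrow\langle\gamma\rangle\langle\delta\rangle\varphi,\\
\langle\gamma\cup\delta\rangle\varphi&\leftrightarrow\langle\gamma\rangle\varphi\vee\langle\delta\rangle\varphi,&\langle\gamma\cap\delta\rangle\varphi&\leftrightarrow\langle\gamma\rangle\varphi\wedge\langle\delta\rangle\varphi,\\
\langle\gamma^*\rangle\varphi&\leftrightarrow\varphi\vee\langle\gamma\rangle\langle\gamma^*\rangle\varphi,&\langle\gamma^\times\rangle\varphi&\leftrightarrow\varphi\wedge\langle\gamma\rangle\langle\gamma^\times\rangle\varphi.
\end{aligned}$$

In the next three axioms, $\bar x$ includes every variable assigned by $\gamma$.

**(M)** $\ \forall\bar x\,(\varphi\to\psi)\to\langle\gamma\rangle\varphi\to\langle\gamma\rangle\psi$.

**(FP)** $\ \forall\bar x\,(\varphi\vee\langle\gamma\rangle\psi\to\psi)\to\langle\gamma^*\rangle\varphi\to\psi$.

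**(Inv)** $\ \forall\bar x\,(\psi\to\varphi\wedge\langle\gamma\rangle\psi)\to\psi\to\langle\gamma^\times\rangle\varphi$.

**(FO)** Every valid first-order formula.

**(Conv)** For a term $\mathcal M$, a fresh variable $m$ and a metric $\succ$:

$$\frac{J\wedge m=\mathcal M\wedge\mathcal M\ne0\to\langle\gamma\rangle(J\wedge m\succ\mathcal M)\qquad J\wedge\mathcal M=0\to\varphi}{J\to\langle\gamma^*\rangle\varphi}$$

A *metric* is a formula $u\succ v$, without parameters, that is realizable exactly when $u$ lies above $v$ in some fixed well-order of $\mathbb N$ with least element $0$. We write $\mathcal M\ne0$ for the equivalent guard $\mathcal M\succ0$ of [4]. This avoids taking $\mathcal M=0\vee\mathcal M\succ0$ as an axiom, which for arbitrary formulas $\succ$ would amount to assuming any valid sentence.

The calculus $\mathsf{CGL}_d$ allows metrics of rank at most $d$, and $\mathsf{CGL}_\omega$ allows all metrics.

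Apart from presentation, these are the rules of [4] with two routine additions. The rules for assignment, sequence and duality may be used in both directions. The quantifier and equality laws also apply to formulas that assign to the variable concerned. Our unprovability results hold a fortiori without these additions.

The schema that completes the calculus is the *extended Church's thesis*, for negative $N$ and $P$:

$$\forall u\,(N(u)\to\exists y\,P(u,y))\to\exists e\,\forall u\,\big(N(u)\to\exists y\,(e\cdot u=y\wedge P(u,y))\big).\tag{ECT}$$

We also consider a calculus $\mathsf{CGL}_{\mathrm{eff}}$ with decidable proof checking. It replaces (FO) by Heyting arithmetic with Markov's principle, and its only metric is $>$. It includes ECT and, for negative $R$, the schema

$$\neg\neg\mathrm{Acc}_R(u)\to\mathrm{Acc}_R(u).\tag{St}$$

In all these calculi, (A1) follows from (U), and (A2) follows from (FP) for *every* formula $\theta$.

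**Lemma 2 (Convergence).** *Rule (Conv) for $\succ$ is derivable from $\forall u\,\mathrm{Acc}_\succ(u)$. Conversely, if $\neg(0\succ v)$ is provable, then (Conv) proves $\forall u\,\mathrm{Acc}_\succ(u)$.*

*Proof.* For the first claim, apply (A2) to $\theta(m)\equiv\forall\bar x\,(J\wedge\mathcal M=m\to\langle\gamma^*\rangle\varphi)$. If $\mathcal M=0$, stop by the second premiss. Otherwise the first premiss, the induction hypothesis and (M) give $\langle\gamma\rangle\langle\gamma^*\rangle\varphi$.

For the second, let $\gamma$ be $\forall v;\,!(u\succ v);\,u:=v$. Rule (Conv), with $J\equiv\mathsf{tt}$ and $\mathcal M=u$, proves $\langle\gamma^*\rangle(u=0)$. By (A1), $u=0$ implies $\mathrm{Acc}_\succ(u)$. Now apply (FP) with $\psi\equiv\mathrm{Acc}_\succ(u)$. ∎

## 6 Theory: Soundness

Soundness of the original rules is the theorem of [4]. We give the argument for our formulation because we need it inside $\mathsf{ID}$, and later for a second semantics.

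Write $h:X\to Y$ if $(h\cdot(a,s),s)\in Y$ for all $(a,s)\in X$.

**Lemma 3 (Transport).** *Provably in $\mathsf{ID}$, one can compute:*

*(a) from $h:X\to Y$, a program $\gamma h:⟦\gamma⟧X\to⟦\gamma⟧Y$;*

*(b) from $h:X\oplus⟦\gamma⟧Y\to Y$, a program $⟦\gamma^*⟧X\to Y$;*

*(c) from $h:Y\to X\mathbin{\&}⟦\gamma⟧Y$, a program $Y\to⟦\gamma^\times⟧X$.*

*The same holds when some variables not assigned by $\gamma$ are held fixed.*

*Proof.* We use induction on $\gamma$. Each construction is a total operation on program indices. In the non-loop cases of (a), keep Angel's moves and apply $h$, or the program from the induction hypothesis, to the continuation. For example, $(\gamma;\delta)h=\gamma(\delta h)$.

Given (a) for $\gamma$, obtain (b) by the recursion theorem:

$$k\cdot(a,s)\simeq\begin{cases}h\cdot(a,s)&\text{if }a_0=0,\\ h\cdot\big((1,(\gamma k)\cdot(a_1,s)),s\big)&\text{otherwise.}\end{cases}$$

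Let $Z$ consist of the possibilities that $k$ sends into $Y$. By (a), $X\oplus⟦\gamma⟧Z\subseteq Z$. Hence $⟦\gamma^*⟧X\subseteq Z$.

For (c), let $k\cdot(a,s)$ be an index of

$$0\mapsto h\cdot(a,s)\cdot0,\qquad 1\mapsto(\gamma k)\cdot(h\cdot(a,s)\cdot1,\ s).$$

The image $Z$ of $Y$ under $k$ satisfies $Z\subseteq X\mathbin{\&}⟦\gamma⟧Z$ by (a). Hence $Z\subseteq⟦\gamma^\times⟧X$.

Part (a) for the two loops follows from (b), (c) and the fixed point equations. No clause changes a variable that $\gamma$ does not assign, which gives the last assertion. ∎

**Lemma 4 (Self-realization).** *For each negative $N$ there is a number $c_N$ such that, provably in $\mathsf{ID}$, $N$ is true wherever it has a realizer, and $c_N$ realizes $N$ wherever it is true.*

*Proof.* We use induction on $N$. Take $0$ for comparisons, $(c_N,c_P)$ for $N\wedge P$, $\Lambda b.\,c_P$ for $N\to P$, and $\Lambda v.\,c_P$ for $\forall x\,P$. The two assertions for the components give both assertions for the compound.

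For $\mathrm{Acc}_R$, take $c=(1,\Lambda v.\Lambda b.\,c)$ from the recursion theorem. Realizable $R$-steps are true, so (A2) shows that $c$ realizes the descent loop at every accessible point. Conversely, true $R$-steps are realizable. Thus the possibilities with accessible $u$ are closed under the loop's operator, and they include its least fixed point. ∎

**Theorem 1 (Soundness).** *Every theorem of $\mathsf{CGL}_\omega+\mathrm{ECT}$ is valid. If $\mathsf{CGL}_{\mathrm{eff}}\vdash\varphi$, then $\mathsf{ID}\vdash\mathrm{Val}_e(\varphi)$ for some number $e$.*

*Proof.* A region depends only on the free variables of its formula, and $\varphi(\bar t)$ has the realizers of $\varphi$ at the updated state. Kleene's realizers for logic and arithmetic therefore apply, with their usual verification [13, 20]. Unbounded search realizes Markov's principle.

The two sides of each axiom (U) have the same realizers up to rearranging pairs. Axioms (M), (FP) and (Inv) are the three parts of Lemma 3.

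For a metric $\succ$, transfinite induction shows that the number $c$ of Lemma 4 realizes $\mathrm{Acc}_\succ(u)$ for all $u$. For $>$, ordinary induction suffices. Thus (Conv) is sound by Lemma 2. Schema (St) is negative and provable in $\mathsf{ID}$, so Lemma 4 covers it.

Finally, let $r$ realize the antecedent of ECT, and put $e=\Lambda u.\,(r\cdot u\cdot c_N)_0$. Wherever $N(u)$ is realizable, Lemma 4 shows that $e\cdot u$ is defined and that $c_P$ realizes $P(u,e\cdot u)$. This realizes the conclusion. ∎

## 7 Theory: Completeness

We first show that the calculus can verify a given winning strategy. We then show that it can deduce a formula from the existence of such a strategy.

**Lemma 5 (Termination).** *Every true negative sentence of level at most $d$ is provable in $\mathsf{CGL}_d$.*

*Proof.* Distribute $\forall$ and $\to$ over conjunctions, move universal quantifiers out of consequents, and merge antecedents. The sentence becomes a conjunction of clauses

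$$\forall\bar z\,(N\to C),\tag{2}$$

where $C$ is a comparison or $\mathrm{Acc}_R(t)$, and $N,R$ are negative of rank at most $d$. These steps are intuitionistic equivalences.

If $C$ is a comparison, the clause is equivalent to $\forall\bar z\,(N\wedge\neg C\to\mathrm{Acc}_{\mathsf{tt}}(0))$, because $C$ is decidable and (A2) refutes $\mathrm{Acc}_{\mathsf{tt}}(0)$. So we may assume that $C$ is $\mathrm{Acc}_R(t)$.

Let $T$ be the set of sequences $(\bar z,u_0,\dots,u_k)$ such that, at parameters $\bar z$, we have $N$, $u_0=t$, and $R(u_i,u_{i+1})$ for all $i<k$. Code sequences by positive numbers. The set $T$ has a negative definition of rank at most $d$. Since the clause is true, $T$ has no infinite branch, and so the Kleene–Brouwer order well-orders it.

Order $\mathbb N$ by listing the non-members of $T$ in their natural order, followed by $T$ in Kleene–Brouwer order. Writing out this case distinction gives a negative metric $\succ$ of rank at most $d$. From its definition, arithmetic proves $\neg(0\succ v)$ and

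$$T(\sigma)\wedge R(\mathrm{last}(\sigma),v)\ \to\ T(\sigma^\frown v)\wedge\sigma\succ\sigma^\frown v,$$

where the parameters of $R$ are read from $\sigma$.

By Lemma 2 we may use induction along $\succ$. With (A1), it proves $T(\sigma)\to\mathrm{Acc}_R(\mathrm{last}(\sigma))$. Taking $\sigma=(\bar z,t)$ proves the clause. ∎

Call a calculus *$d$-adequate* if it contains:

- (L), (U), (M), (FP), (Inv), and Heyting arithmetic with Markov's principle;
- ECT for $N,P$ of rank at most $d$;
- every theorem of $\mathsf{ID}$ of level at most $d$.

Such a calculus can reason classically about negative formulas of rank at most $d$.

By Lemma 5, $\mathsf{CGL}_d+\mathrm{ECT}$ is $d$-adequate. Moreover, **$\mathsf{CGL}_0$ itself is $0$-adequate**: the required instances of ECT are first-order and valid, so (FO) supplies them.

For a negative region $X$ over state variables $\bar x$, let $|X|$ be the CGL formula $\exists a\,((a,\bar x)\in X)$. Abbreviate $|⟦\varphi⟧|$ to $|\varphi|$. Part (b) of the next lemma proves the Strategy Property of [4] inside the calculus. It is needed because a strategy must be given realizers of its assumptions.

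**Lemma 6 (Internal Strategy Property).** *A $d$-adequate calculus proves:*

*(a) $|\varphi|\to\varphi$, if $\mathrm{lv}(\varphi)\le d$;*

*(b) $\varphi\to|\varphi|$, if $\mathrm{rk}(\varphi)\le d$.*

*Proof.* We prove these by simultaneous structural induction with the following statements, for negative $X$ with arbitrary parameters:

- (a′) $|⟦\gamma⟧X|\to\langle\gamma\rangle|X|$, if $\mathrm{lv}(\gamma)\le d$;
- (b′) $\langle\gamma\rangle|X|\to|⟦\gamma⟧X|$, if $\mathrm{rk}(\gamma)\le d$ and $\mathrm{rk}(X)\le d$.

Comparisons are immediate. For $\langle\gamma\rangle\varphi$, take $X=⟦\varphi⟧$ and use (M). It remains to treat games.

**Proof of (a′).** We unfold regions only as permitted by Remark 1.

*Non-loop cases.* For assignments, quantifiers and choices, read the move and its continuation from the realizer, and use (U) and the induction hypotheses. For $?\psi$, use (a) for $\psi$. For $!\psi$, assume $\psi$. Its rank is at most $d$, so (b) supplies a realizer, to which we apply the given one. For sequences, (M) gives

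$$|⟦\gamma⟧⟦\delta⟧X|\ \to\ \langle\gamma\rangle|⟦\delta⟧X|\ \to\ \langle\gamma\rangle\langle\delta\rangle|X|.$$

*Case $\gamma^\times$.* The formula $|Z_\infty|$ implies $|X|\wedge|⟦\gamma⟧Z_\infty|$, and hence $|X|\wedge\langle\gamma\rangle|Z_\infty|$. Apply (Inv).

*Case $\gamma^*$.* By (1), it suffices to show the following by (A2) along $E$: if $p=(a,s)\in Z_\infty$, then $\langle\gamma^*\rangle|X|$ holds at $s$.

If $a_0=0$, then $(a_1,s)\in X$, and we stop. Otherwise put $Y=\{q:E(p,q)\wedge q\in Z_\infty\}$. We have $p\in BY$, so $(a_1,s)\in⟦\gamma⟧Y$. By (a′) for $\gamma$, the formula $\langle\gamma\rangle|Y|$ holds at $s$. The hypothesis of the induction along $E$ gives $\forall\bar x\,(|Y|\to\langle\gamma^*\rangle|X|)$. Apply (M) and (U).

**Proof of (b′).** All regions now have rank at most $d$, so their defining equations are available by Lemma 1(b).

*Non-loop cases.* For $x:=f$, $\exists x$, $?\psi$, $\cup$ and $\cap$, assemble a realizer from the finitely many witnesses given by the induction hypotheses. For $\forall x$, apply ECT with $N\equiv\mathsf{tt}$. For $!\psi$, the hypothesis $\psi\to|X|$ and (a) for $\psi$ give

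$$\forall b\,\big((b,s)\in⟦\psi⟧\to\exists a\,(a,s)\in X\big).$$

ECT then gives a realizer in $⟦!\psi⟧X$. For sequences, reverse the two implications used in (a′).

*Case $\gamma^*$.* Put $Y=⟦\gamma^*⟧X$. By (b′) for $\gamma$, the formula $|X|\vee\langle\gamma\rangle|Y|$ implies $|X\oplus⟦\gamma⟧Y|$, and hence $|Y|$. Apply (FP).

*Case $\gamma^\times$.* Put $J\equiv\langle\gamma^\times\rangle|X|$, and let $Z_n$ be the approximations in Lemma 1. Ordinary induction gives $J\to\forall n\,|Z_n|$, but we need a single realizer that lies in all $Z_n$. We obtain one by asking for a strategy that survives until its own first failure.

For $w=(e,s')$, define in $\mathsf{ID}$

$$\ell(w)=\begin{cases}\text{the least }n\text{ with }(e\cdot w,s')\notin Z_n&\text{if }e\cdot w\text{ is defined and such an }n\text{ exists},\\0&\text{otherwise.}\end{cases}$$

The function $\ell$ need not be computable, and we do not use it as a term. We use only the following negative formulas, which have rank at most $d$ and parameter $w$:

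$$k<\ell(w),\qquad Y_k=Z_{\max(\ell(w)-k,\,0)},\qquad R(k,k')\equiv k<\ell(w)\wedge k'=k+1.$$

The formula $\forall w\,\mathrm{Acc}_R(0)$ is a theorem of $\mathsf{ID}$ of level at most $d$, so the calculus proves it.

Fix $w$. We prove $\forall\bar x\,(J\to|Y_k|)$ by induction along $R$. Assume $J$ at state $s$. By (U) we have $|X|$ and $\langle\gamma\rangle J$. Under the further assumption $k<\ell(w)$, the induction hypothesis and (M) give $\langle\gamma\rangle|Y_{k+1}|$. Thus (b′) for $\gamma$ yields

$$k<\ell(w)\ \to\ \exists a\,\big((a,s)\in X\mathbin{\&}⟦\gamma⟧Y_{k+1}\big).$$

By ECT with a dummy input, there is an $r$ such that

$$k<\ell(w)\ \to\ (r\cdot0,s)\in X\mathbin{\&}⟦\gamma⟧Y_{k+1}.\tag{3}$$

Put $a=\Lambda i.\ r\cdot0\cdot i$. This index exists whether or not $r\cdot0$ is defined.

Now $\mathsf{ID}$ proves that (3) implies $(a,s)\in Y_k$. If $k<\ell(w)$, then $Y_k=X\mathbin{\&}⟦\gamma⟧Y_{k+1}$, and $a$ behaves like $r\cdot0$ on inputs $0$ and $1$. Otherwise $Y_k=Z_0$ contains everything. This implication is negative of rank at most $d$, so the calculus proves it too. The induction is complete.

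Taking $k=0$, we have shown that $J$ at $s$ implies

$$\forall w\,\exists a\,\big((a,s)\in Z_{\ell(w)}\big).$$

By ECT there is a total program $e$ with $(e\cdot w,s)\in Z_{\ell(w)}$ for all $w$. Take $w=(e,s)$. If $(e\cdot w,s)$ lay outside some $Z_n$, it would lie outside $Z_{\ell(w)}$, by the definition of $\ell$. Hence $(e\cdot w,s)\in Z_\infty$. This last inference is again an implication in $\mathsf{ID}$ of rank at most $d$. By (1), we have derived $|⟦\gamma^\times⟧X|$. ∎

**Theorem 2 (Completeness).**

*(a) A formula of level $0$ is valid if and only if $\mathsf{CGL}_0$ proves it.*

*(b) A formula of level at most $d$ is valid if and only if $\mathsf{CGL}_d+\mathrm{ECT}$ proves it.*

*In particular, $\mathsf{CGL}_\omega+\mathrm{ECT}$ proves exactly the valid formulas of CGL.*

*Proof.* Theorem 1 gives one direction. Conversely, suppose that $\mathrm{Val}_e(\varphi)$ holds and $\mathrm{lv}(\varphi)\le d$. Then $\mathrm{Val}_e(\varphi)$ is a true negative sentence of level at most $d$, so Lemma 5 proves it. Markov's principle gives $|\varphi|$. Both calculi are adequate for the level in question, so Lemma 6(a) gives $\varphi$. ∎

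The metrics used for (a) are first-order. The same lemmas also characterize provability when both oracles are removed. In second-order arithmetic, read $\mathrm{Acc}_R(t)$ as in Definition 3.

**Theorem 3 (Effective calculus).** *For every formula $\varphi$,*

$$\mathsf{CGL}_{\mathrm{eff}}\vdash\varphi\iff\Pi^1_1\text{-}\mathsf{CA}_0\vdash\mathrm{Val}_e(\varphi)\text{ for some number }e.$$

*Proof.* By (St) and induction on formulas, every negative formula follows from its double negation in $\mathsf{CGL}_{\mathrm{eff}}$. The calculus also proves (A1), (A2) and, by Lemma 2, full induction. It therefore contains $\mathsf{ID}$ and is $d$-adequate for every $d$. Theorem 1 and Lemma 6(a) now give the equivalence with $\mathsf{ID}$ in place of $\Pi^1_1\text{-}\mathsf{CA}_0$.

These two theories prove the same negative sentences, by a standard argument (cf. [10]). In $\Pi^1_1\text{-}\mathsf{CA}_0$, every negative formula defines a set, by induction on the formula. Induction and (A1) follow. So does (A2), since repeatedly choosing the least $R$-successor that fails $\theta$ turns a counterexample into an infinite sequence.

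Conversely, equip a model of $\mathsf{ID}$ with its parametrically definable sets. This is a model of $\mathsf{ACA}_0$. In it, $\mathrm{Acc}_R(t)$ holds exactly when no infinite $R$-sequence starts at $t$: use (A2) in one direction, and choose least inaccessible successors in the other. By the normal form theorem [19, §V.1], every $\Pi^1_1$ condition is equivalent to well-foundedness of a uniformly definable tree. Such a condition is therefore definable, and the model satisfies $\Pi^1_1$-comprehension. ∎

## 8 Theory: Optimality

We use the following standard facts [18, Chapters I–II]. Let $H\subseteq\mathbb N$, and let $\omega_1^H$ be the least ordinal not computable from $H$.

- The class $\Pi^1_1(H)$ effectively contains the sets arithmetical in $H$. It is effectively closed under conjunction, disjunction and number quantifiers.
- There are trees $T_n^H$, uniformly primitive recursive in $H$, such that the *hyperjump* $\{n:T_n^H\text{ is well-founded}\}$ is $\Pi^1_1(H)$-complete. Its complement is not $\Pi^1_1(H)$, and it computes a well-order of type $\omega_1^H$.
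- Every well-founded relation arithmetical in $H$ has height below $\omega_1^H$. The heights of the well-founded $T_n^H$ are cofinal in $\omega_1^H$.

Let $O_0=\emptyset$, let $O_{d+1}$ be the hyperjump of $O_d$, and let $O_\omega=\{(d,n):n\in O_d\}$. Let $R_d$ relate $(n,\sigma)$ to $(n,\tau)$ when $\tau$ is a child of $\sigma$ in $T_n^{O_d}$. Put

$$W_d(n)\equiv\mathrm{Acc}_{R_d}((n,\emptyset)).$$

Then $W_d$ defines $O_{d+1}$. By induction on $d$, the relation $R_d$ has a negative definition of rank at most $d$. Thus $W_d$ has level at most $d$ and rank at most $d+1$.

**Theorem 4 (Complexity and metrics).**

*(a) Validity for formulas of level at most $d$ is $\Pi^1_1(O_d)$-complete. Validity for all of CGL is many-one equivalent to $O_\omega$.*

*(b) Some valid sentence $\neg W_d(n)$, of level at most $d+1$, is unprovable in $\mathsf{CGL}_d+\mathrm{ECT}$. This remains so after adding any computably enumerable set of valid axioms.*

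*Proof.* A negative formula of rank at most $d$ defines a set arithmetical in $O_d$. This follows by induction, since the accessible part of a relation arithmetical in $O_{d-1}$ is $\Pi^1_1(O_{d-1})$, and hence computable from $O_d$. By the clause form (2), a negative formula of level at most $d$ defines a $\Pi^1_1(O_d)$ set. All these translations are effective.

Validity says that $\mathrm{Val}_e(\varphi)$ holds for some $e$, which gives the upper bound in (a). By Lemma 4, $W_d(n)$ is valid exactly when $n\in O_{d+1}$, which gives hardness. Both reductions are uniform in $d$, so the statement about $O_\omega$ follows.

For (b), the side conditions of (FO), and of (Conv) for metrics of rank at most $d$, are $\Pi^1_1(O_d)$. Hence provability is $\Pi^1_1(O_d)$. But $\neg W_d(n)$ is valid exactly when $n\notin O_{d+1}$, and this condition is not $\Pi^1_1(O_d)$. By soundness, some valid instance is unprovable. ∎

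For $d=0$, the unprovable sentence contains a single loop. Theorem 4 leaves open whether stronger metrics alone could give completeness. They cannot.

**Theorem 5 (Church's thesis is needed).** *Some valid formula of level $1$ is unprovable in $\mathsf{CGL}_\omega$.*

*Proof.* Write $O=O_1$. Let $P(z,x,y)$ be a negative formula of rank $1$, beginning with a negation, which says that program $z$ with oracle $O$ outputs $y$ on input $x$. By ECT and Theorem 1, the formula

$$\chi\ \equiv\ \forall x\,\exists y\,P(z,x,y)\to\exists e\,\forall x\,\exists y\,(e\cdot x=y\wedge P(z,x,y))$$

is valid. Here $e\cdot x$ is application without an oracle. We refute $\chi$ in a variant of realizability with truth, in which ordinary realizability plays the role of truth.

*The semantics.* Interpret formulas by pairs $(X,X')$ of regions such that every state occurring in $X'$ occurs in $X$. The first component follows Definition 4. The second follows the same clauses with $O$-programs, using second components for tests. After each clause, we delete the possibilities whose state does not occur in the resulting first component. For a loop, the first component is held at its ordinary fixed point while the fixed point for the second is taken.

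Call members of second components *$O$-realizers*. We claim that for each theorem of $\mathsf{CGL}_\omega$, an $O$-program computes an $O$-realizer from every state.

*Logic and unfolding.* A map between pairs consists of an ordinary program between first components and an $O$-program between second components. The existence of the first program ensures that no output of the second is deleted. Thus currying and evaluation give the rules for $\to$ and $\forall$ as usual. The other connectives delete nothing. The two sides of each axiom (U) are ordinarily realizable at the same states, so their realizers can be rearranged as before.

*Monotonicity and loops.* Lemma 3 holds for pairs, with the same constructions in both components. In its parts (b) and (c), pair the auxiliary region $Z$ with the ordinary region of the loop. In (b), restrict $Z$ to the states of that region. In (c), it already lies over those states, by the ordinary version of (c). The same fixed point arguments then apply.

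An $O$-realizer of the first hypothesis of (M), (FP) or (Inv) supplies the second program of the required map. Since it was not deleted, a first program exists too. The constructions in the second component do not use that first program, so these axioms have uniform $O$-realizers.

*Metrics.* If $u\succ v$ has an $O$-realizer, it has an ordinary realizer. Transfinite induction therefore shows that the relativized $c=(1,\Lambda v.\Lambda b.\,c)$ is an $O$-realizer of $\mathrm{Acc}_\succ(u)$. Nothing is deleted, because all formulas met in unfolding this loop are valid. Lemma 2 now covers (Conv).

*First-order axioms.* For first-order $\theta$, the set of states where $\theta$ is realizable is arithmetical, so $O$ decides it. By induction on $\theta$, there is a partial $O$-computable function $r_\theta$ that gives an $O$-realizer at each such state. Pair the results for $\wedge$. Use $O$ to find a realizable disjunct for $\vee$, and a realizable instance for $\exists$. For $\forall x\,\theta$, use $\Lambda v.\,r_\theta(s[x\mapsto v])$. For $\psi\to\theta$, use $\Lambda b.\,r_\theta(s)$: if $b$ is an $O$-realizer of $\psi$, then $\psi$ is realizable, and hence so is $\theta$. This covers (FO) and proves the claim.

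*Failure of $\chi$.* Suppose that the $O$-program $z$ computes a total function $f$ which is also computable without an oracle. Then the antecedent of $\chi$ is realizable, by Lemma 4. Wherever the negation $P$ is true, every number is an $O$-realizer of it. Hence $\Lambda x.\,(f(x),0)$ is an $O$-realizer of the antecedent, and its index can be computed from $z$.

If $\chi$ were provable, we would obtain a partial $O$-computable function $g$ that sends each such $z$ to an ordinary index of $f$. By the relativized recursion theorem, choose $z$ computing

$$f(x)=\begin{cases}1&\text{if }g(z)\text{ halts in exactly }x\text{ steps with an output }e\text{ such that }e\cdot x=0,\\0&\text{otherwise.}\end{cases}$$

The oracle decides this condition, so $f$ is total. It is nonzero at most once, so it is computable. Thus $g(z)$ halts, say in $x$ steps, with an ordinary index $e$ of $f$. But then $f(x)=1$ if and only if $f(x)=0$, a contradiction. ∎

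In the appendix of [4], Bohrer and Platzer postulate that the closure ordinal of CGL is $\omega_1^{CK}$. We use the notion from the classical logic [17] with which they compare it. For $F(Z)=⟦\varphi⟧\oplus⟦\gamma⟧Z$, let $F^\xi=\bigcup_{\eta<\xi}F(F^\eta)$. The *closure ordinal* of $\langle\gamma^*\rangle\varphi$ is the least $\xi$ with $F^{\xi+1}=F^\xi$. Demon's loops close by stage $\omega$, by (1).

Write $\omega_{d+1}^{CK}=\omega_1^{O_d}$, and let $\omega_\omega^{CK}$ be the supremum of this strictly increasing sequence.

**Theorem 6 (Closure ordinals).** *The greatest closure ordinal of a formula $\langle\gamma^*\rangle\varphi$ with $\mathrm{lv}(\gamma)\le d$ is $\omega_{d+1}^{CK}$. Thus the postulate holds at level $0$ and fails at level $1$. The supremum over all of CGL is $\omega_\omega^{CK}$.*

*Proof.* Let $p$ belong to the least fixed point. By (1), $E$ is well-founded on the points reachable from $p$. By Lemma 1(a), this relation is arithmetical in $O_d$, so the height $\rho$ of $p$ is below $\omega_1^{O_d}$. We have $p\in A⟦\varphi⟧$ and $G(p)$, and all $E$-successors of $p$ lie in the fixed point and have smaller height. Induction on $\rho$ gives $p\in F^{\rho+1}$. This proves the upper bound.

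For the lower bound, take the descent loop for $R_d$. Demon can realize every true $R_d$-step. By induction on $\xi$, if $(a,s)\in F^\xi$, then $s(u)$ has $R_d$-height below $\xi$. By Lemma 4, every accessible point occurs in the fixed point. Their heights are cofinal in $\omega_1^{O_d}$, so the iteration cannot close earlier. ∎

## 9 Conclusion and Future Work

The converse of the Strategy Property holds for the calculus of [4], with its routine rules supplied, when assumptions contain no Angel loops. It fails at the next level. Church's thesis restores it for every formula, and the level of a formula gives the optimal bound on the rank of the metrics required. This completeness is relative to the well-ordering side conditions, and Theorem 4 shows that side conditions of that complexity are unavoidable. Without oracles, the effective calculus proves exactly the formulas whose strategies can be verified in $\Pi^1_1\text{-}\mathsf{CA}_0$.

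We have not extended the operational semantics of proof terms in [4] to ECT. Its realizer inspects the code of a strategy, so such an extension would need a form of quotation.

## References

1. N. Abou El Wafa, A. Platzer. First-order game logic and modal mu-calculus. arXiv:2201.10012, 2022.
2. K. R. Apt, G. D. Plotkin. Countable nondeterminism and random assignment. *J. ACM* 33, 1986.
3. U. Berger, H. Tsuiki. Intuitionistic fixed point logic. *Ann. Pure Appl. Logic* 172, 2021.
4. B. Bohrer, A. Platzer. Constructive game logic. *ESOP*, 2020. Extended version: arXiv:2002.08523.
5. B. Bohrer, A. Platzer. Constructive hybrid games. *IJCAR*, 2020. arXiv:2002.02536.
6. B. Bohrer, A. Platzer. Refining constructive hybrid games. *FSCD*, 2020. arXiv:2002.02576.
7. S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7, 1978.
8. G. Curzi, A. Das. On the computational expressivity of (circular) proofs with fixed points. *Log. Methods Comput. Sci.* 21(4), 2025.
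9. E. W. Dijkstra. *A Discipline of Programming*. Prentice-Hall, 1976.
10. S. Feferman. Formal theories for transfinite iterations of generalized inductive definitions and some subsystems of analysis. In *Intuitionism and Proof Theory*, North-Holland, 1970.
11. M. Granberg Olsson, G. E. Leigh. Revisiting the conservativity of fixpoints over intuitionistic arithmetic. arXiv:2110.08240, 2021.
12. D. Harel. *First-Order Dynamic Logic*. LNCS 68, Springer, 1979.
13. S. C. Kleene. On the interpretation of intuitionistic number theory. *J. Symbolic Logic* 10, 1945.
14. G. Kreisel, J. Shoenfield, H. Wang. Number theoretic concepts and recursive well-orderings. *Arch. Math. Logik Grundlagenforsch.* 5, 1960.
15. L. Pacheco. The constructive μ-calculus: game semantics and non-wellfounded proof systems. arXiv:2604.23273, 2026.
16. R. Parikh. Propositional game logic. *FOCS*, 1983.
17. A. Platzer. Differential game logic. *ACM Trans. Comput. Log.* 17, 2015.
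18. G. E. Sacks. *Higher Recursion Theory*. Springer, 1990.
19. S. G. Simpson. *Subsystems of Second Order Arithmetic*, 2nd ed. Cambridge University Press, 2009.
20. A. S. Troelstra (ed.). *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*. LNM 344, Springer, 1973.
21. L. Zenger. Intuitionistic dynamic logic. arXiv:2607.13528, 2026.
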